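\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ML}{\mathcal{ML}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}

\title[The Thurston Compactification in Type $\mathbb{A}$]{The Thurston Compactification of Stability Conditions of Type $\mathbb{A}$ and Measured Laminations of the Punctured Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

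\begin{document}

\begin{abstract}
Bapat, Deopurkar and Licata compactify a space of Bridgeland stability conditions using the masses of spherical objects. For the 2-Calabi--Yau category of type $\mathbb{A}_n$, $n\ge2$, we prove that their compactification is a closed ball of dimension $2n-2$ and that the spherical objects are dense in its boundary sphere. The stability conditions form a dense open subset of the interior. Contrary to the conjectured picture, they fill the interior only when $n=2$, and we describe all the remaining points. The main tool is a homeomorphism between limits of stability conditions and measured laminations of a punctured disk.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{History}
A stability condition $\sigma$ in the sense of Bridgeland \cite{B07} gives every object $X$ a mass $m_\sigma(X)$, the sum of the absolute values of the central charges of its Harder--Narasimhan factors. Bapat, Deopurkar and Licata \cite{BDL20} proposed to use masses as Thurston used lengths of curves to compactify Teichm\"uller space.

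Let $\cD_n$ be the 2-Calabi--Yau category of type $\mathbb{A}_n$ over $\CC$, and let $\cS$ be its set of spherical objects up to shift. The \textbf{mass map} is
\[
m:\Stab(\cD_n)/\CC\longrightarrow\mathbb{P}(\RR^{\cS}),\qquad \sigma\longmapsto[m_\sigma(X)]_{X\in\cS}.
\]
Write $M_n$ for its image and $\overline{M}_n$ for the closure. Each $X\in\cS$ also gives a point of $\mathbb{P}(\RR^\cS)$, its \textbf{hom functional}, which sends $Y\ne X$ to $\sum_k\dim\Hom(X,Y[k])$ and $X$ to $0$. The picture conjectured by analogy with Thurston's theorem has three parts.
\begin{enumerate}
\item[(i)] The mass map is a homeomorphism onto $M_n$.
\item[(ii)] The space $\overline{M}_n$ is a manifold with boundary, indeed a closed ball, and the hom functionals are dense in the boundary sphere.
\item[(iii)] The interior of $\overline{M}_n$ is $M_n$.
\end{enumerate}

The case $n=2$ is proved in \cite{BDL20}. That paper also treats affine type $\mathbb{A}_1$ and has general results on injectivity and compactness. Later work concerns a $q$-deformation for $\mathbb{A}_2$ \cite{BBL23}, algebraic curves \cite{KKO22}, and degenerations with massless objects \cite{BPPW22}. For general $n$, the spherical objects are realized as a dense subset of a piecewise linear sphere in \cite{BDL25}. We know of no earlier determination of $\overline{M}_n$ for any $n\geq3$.

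In a different setting, Igusa and Rock \cite{IR23} matched King stability conditions on continuous quivers of type $\mathbb{A}$ with measured laminations of the hyperbolic plane. They encode a stability condition by a height function, join points of equal height by chords, and measure a band of chords by its height.

\subsection*{Contributions and Organization}
We settle all three parts for every $n\ge 2$. The first two are true.

\begin{introthm}[Theorem~\ref{thm:ball}]
The space $\overline{M}_n$ is homeomorphic to a closed ball of dimension $2n-2$. Its boundary sphere is the closure of the set of hom functionals. The mass map is a homeomorphism onto a dense open subset of the interior.
\end{introthm}

The third is false for $n\geq 3$. A stability condition is a marked configuration of $n+1$ points in the plane. In a limit the points may collide into $r$ clusters, each carrying a measured lamination. We call the result a mixed structure (Definition~\ref{def:mixed}).

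\begin{introthm}[Proposition~\ref{prop:mixed} and Corollary~\ref{cor:interior}]
The points of $\overline{M}_n$ are the classes of nonzero mixed structures. Such a point is interior if and only if either $r\geq3$, or $r=2$ and neither cluster is a single point. Thus $M_n$ is the whole interior if and only if $n=2$.
\end{introthm}

We use two chord constructions. The first adapts that of Igusa and Rock, although we need none of their theorems, and the second resembles it. In Section~\ref{sec:mass} the heights are linear functions on the plane, and they express mass as an average of laminations. In Sections~\ref{sec:deltoids} and~\ref{sec:rigidity} the height is the distance from a corner of a triangle, and it produces a single lamination. The main step is to show that this lamination determines the stability condition, even after collisions.

Let $\cC$ be the cone of all limits of length functions, where we also record the lengths of loops (Definition~\ref{def:cones}).

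\begin{introthm}[Theorem~\ref{thm:correspondence}]
The chord construction is a homeomorphism from $\cC$ to the space of measured laminations of a disk with $n+1$ punctures, where leaves may end on the boundary.
\end{introthm}

In Section~\ref{sec:laminations} we finish the proof of Theorem~C and deduce Theorems~A and~B.

Several other ideas are borrowed. The second chord construction is a Euclidean version of Thurston's horocyclic foliation \cite{T86}. The angle count in Theorem~\ref{thm:rigidity} is modeled on his uniqueness proof for circle packings \cite{T79}. Lemma~\ref{lem:lower} is a form of the familiar expansive behavior of pseudo-triangles \cite{RSS08}. Mixed structures on surfaces were introduced by Duchin, Leininger and Rafi \cite{DLR10}.

\section{Masses and Lengths}\label{sec:mass}

\subsection{Configurations}
Fix $n\geq2$ and put $N=n+1$. Let $\Sigma$ be an oriented closed disk with $N$ interior punctures and boundary $H$. An \textbf{arc} is a nontrivial isotopy class of simple paths with both ends at punctures. A \textbf{curve} is an isotopy class of simple closed curves enclosing at least $2$ and at most $N-1$ punctures. Let $\cA$ consist of all arcs, all curves, and $H$.

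Let $\ML$ be the space of measured laminations of $\Sigma$ whose leaves stay away from the punctures but may end on $H$. Ends may slide along $H$. Leaves parallel to $H$, and closed leaves around a single puncture, are excluded. We write $i$ for geometric intersection number and put $\ML_0=\{\lambda: i(\lambda,H)=0\}$.

We use the standard theory of these spaces \cite{FLP,PH92}. In particular, an element of $\ML_0$ is determined by its intersection numbers with curves, and the infimum of these numbers is $0$. If $c_j$ are disjoint curves and $\tau=\prod T_{c_j}^{m_j}$ is a product of Dehn twists with $m_j\geq0$, then
\begin{equation}\label{eq:twist}
\Big|\,i(\lambda,\tau\gamma)-\sum_j m_j\,i(\gamma,c_j)\,i(\lambda,c_j)\Big|\le i(\lambda,\gamma)\qquad(\lambda\in\ML,\ \gamma\in\cA).
\end{equation}
See \cite[Proposition 3.4]{FM12}, whose proof applies equally to arcs.

\begin{definition}
A \textbf{configuration} is an orientation-preserving homeomorphism $g$ from the interior of $\Sigma$ to $\CC$, up to isotopy relative to the punctures and orientation-preserving isometries of $\CC$. Configurations form a manifold $\cX$ of dimension $2N-3$. For $\gamma\in\cA$, let $\ell_g(\gamma)$ be the infimum of the Euclidean lengths of its representatives.
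\end{definition}

The infimum is the length of the \textbf{taut} representative, a polygonal path that bends only at punctures. For $H$ this is the boundary of the convex hull of the punctures.

The level lines of the height function $\operatorname{Im}(e^{-i\varphi}z)$ between the lowest and highest punctures, measured by height, form a lamination $\lambda_\varphi(g)\in\ML$. Taut paths cross these lines minimally, so Crofton's formula gives
\begin{equation}\label{eq:crofton}
\ell_g(\gamma)=\frac12\int_0^\pi i(\lambda_\varphi(g),\gamma)\,d\varphi .
\end{equation}

\begin{lemma}\label{lem:determined}
A configuration is determined by the lengths of the arcs with distinct ends.
\end{lemma}
\begin{proof}
The distance between two punctures is the least length of an arc joining them. If the segment between them contains no other puncture, it is the unique such arc of least length. So two configurations with the same lengths are related by an isometry that matches the isotopy classes of all these segments.

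If the punctures are not collinear, an empty triangle shows that the isometry preserves orientation. If they are collinear, we may choose it so. The two configurations now agree on a spanning tree. They are therefore equal, since the complement of the tree is a disk punctured at infinity.
\end{proof}

\subsection{Stability conditions}
Let $S_1,\dots,S_n$ be the simple objects of the standard heart of $\cD_n$. Place the punctures $z_0,\dots,z_n$ in a row. We recall two results, both equivariant for the braid group.

\begin{theorem}[from \cite{KS02,IU05}]\label{thm:KS}
Spherical objects up to shift correspond bijectively to arcs with distinct ends, written $X_a\leftrightarrow a$. The total multiplicity of $S_j$ in the standard cohomology objects of $X_a$ is the intersection number of $a$ with the line separating $z_0,\dots,z_{j-1}$ from $z_j,\dots,z_n$. The hom functional of $X_a$ is $i(c_a,\cdot)$, where $c_a$ bounds a neighborhood of $a$.
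\end{theorem}

\begin{theorem}[from \cite{Th06,B09,IUU10}]
The space $\Stab(\cD_n)$ is the universal cover of the space of $N$-point subsets of $\CC$ modulo translation. The stability condition with the standard heart and central charge $Z$ corresponds to the points with $z_j-z_{j-1}=Z(S_j)$, the arc of $S_j$ being the segment $[z_{j-1},z_j]$.
\end{theorem}

Thus $\Stab(\cD_n)/\CC=\cX/\RR_{>0}$, and we regard $\cS$ as a subset of $\cA$. The next fact is known \cite{Th06,BDL25}. We include a proof by height functions.

\begin{proposition}\label{prop:mass}
If $\sigma$ corresponds to $g$, then $m_\sigma(X_a)=\ell_g(a)$ for all $a\in\cS$.
\end{proposition}
\begin{proof}
Let $Y_k$ be the Harder--Narasimhan factors of $X_a$. For almost every $\varphi$ the punctures have distinct heights. Then the rotation of $\sigma$ through $-\varphi$ is a braid translate of a stability condition with the standard heart. Each $Y_k$ lies in a shift of its heart, so Theorem~\ref{thm:KS} gives
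\[
\sum_k|\operatorname{Im}(e^{-i\varphi}Z(Y_k))|=i(\lambda_\varphi(g),a).
\]
Integrate over $\varphi$ and use \eqref{eq:crofton}.
\end{proof}

\begin{definition}\label{def:cones}
Let $\cC$ be the closure of $\{\ell_g:g\in\cX\}$ in $\RR^\cA$, with the product topology. Let $R:\cC\to\RR^\cS$ be restriction, and put $\cC_\cS=R(\cC)$.
\end{definition}

Every $\gamma\in\cA$ can be homotoped to run along the arcs $a_1,\dots,a_n$ of the simple objects. Hence $\ell(\gamma)\le C_\gamma\sum_j\ell(a_j)$ for all $\ell\in\cC$, with $C_\gamma$ depending only on $\gamma$. So $\cC$ and $\cC_\cS$ are cones over compact sets, $R$ is proper, and
\[
\overline{M}_n=(\cC_\cS\setminus\{0\})/\RR_{>0}.
\]
By \eqref{eq:twist} and \eqref{eq:crofton}, if $a\in\cS$ crosses a curve $c$, then
\begin{equation}\label{eq:curves}
\ell(c)=\lim_{m\to\infty}\frac{\ell(T_c^ma)}{m\,i(a,c)}\qquad(\ell\in\cC).
\end{equation}

\subsection{Three points}
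Suppose $N=3$ and the punctures form a triangle with sides $\rho_1+\rho_2$, $\rho_2+\rho_3$, $\rho_3+\rho_1$. Near the $j$th corner, join the points of the two sides that are at equal distance, at most $\rho_j$, from that corner. These chords form a lamination $\lambda=\sum\rho_j\alpha_j$, where $\alpha_j$ is a line cutting off the $j$th puncture. Taut paths run along the sides, so $\ell_g=i(\lambda,\cdot)$.

For larger $N$ this equality fails, and the sides of a triangle may bend around other punctures. The chords can still be drawn, and we now study them.

\section{Deltoids}\label{sec:deltoids}

\subsection{Frames and cores}
\begin{definition}
A \textbf{frame} with \textbf{legs} $\rho_1,\rho_2,\rho_3\geq0$ consists of three intervals, its \textbf{sides}, folded onto a tripod with legs of these lengths. Side $j$ runs from the tip of leg $j$ to the tip of leg $j+1$, with indices modulo $3$. Points of the sides are called \textbf{positions}. The fibers of the folding map are called \textbf{chords}. The central chord has three positions and every other chord has two.
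\end{definition}

\begin{definition}
Let $\nu\ge0$ be a finitely supported measure of total mass $\pi$ on the positions of a frame. Let $\beta(t)$ be the mass preceding the position $t$. We call $\nu$ a \textbf{deltoid} if the plane path with unit tangent $(-1)^je^{-i\beta(t)}$ along side $j$ is closed.

Let $a_j$ be the greatest distance from the center at which leg $j$ carries mass, or $0$ if it carries none. A chord of leg $j$, or a position on it, is \textbf{closed} if its distance from the center is at least $a_j$. Otherwise it is \textbf{open}. If all $a_j$ vanish, $\nu$ is \textbf{degenerate}.
\end{definition}

In Sections~\ref{sec:deltoids} and~\ref{sec:rigidity} the word mass always refers to such measures of angle. We extend $\beta$ periodically, increasing by $\pi$ on each circuit. The \textbf{gap} $w_j(s)$ is the displacement of the path across the chord at distance $s$ on leg $j$. If $\beta^-(t)\le\beta^+(t)$ are the values of $\beta$ on the chord at distance $t$, then
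\begin{equation}\label{eq:gap}
w_j(s)=(-1)^{j-1}\int_s^{\rho_j}\big(e^{-i\beta^-(t)}-e^{-i\beta^+(t)}\big)\,dt .
\end{equation}
The integrand vanishes for $t>a_j$, so closed chords have gap zero.

\begin{lemma}\label{lem:core}
Let $\nu$ be a nondegenerate deltoid.
\begin{enumerate}
\item All $a_j$ are positive. The open positions trace a simple counterclockwise polygon, the \textbf{core}, with its three convex \textbf{corners} $B_1,B_2,B_3$ removed. The angle at $B_j$ is the mass of the chord at distance $a_j$ on leg $j$.
\item The image of an open position is a convex combination of the corners with at least two positive coefficients. All three are positive if the position carries mass.
\item For $s<a_j$, the gap $w_j(s)$ has positive inner product with the tangent vectors of side $j-1$ before the chord and of side $j$ after it.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The integrand of \eqref{eq:gap} equals $2i\sin(\frac{\beta^+-\beta^-}2)\,e^{-i(\beta^++\beta^-)/2}$. So if $a_j>0$, then $w_j(0)$ is nonzero and perpendicular to $e^{-i\beta}$ for some $\beta$ interior to the range swept on leg $j$. These ranges have disjoint interiors modulo $\pi$, so no two nonzero vectors $w_j(0)$ are parallel. The three vectors add up to zero, so all are nonzero.

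The tangents of different sides of the core lie in disjoint ranges of directions. Hence two sides meet only at their common corner. The angles and the orientation are read off from the tangent.

(2) Consider side $2$. Each of its tangent vectors is a positive combination of $B_1-B_2$ and $B_3-B_1$. The ratio of the second coefficient to the first increases with $\beta$. So its points other than the corners have the form
\[
B_2+p(B_1-B_2)+q(B_3-B_1)=(1-p)B_2+(p-q)B_1+qB_3
\]
with $0<q\le p<1$, and $q<p$ unless the side is straight.

(3) For a tangent of side $j-1$, the inner product with the integrand, including its sign, is $\cos(\beta^--\beta)-\cos(\beta^+-\beta)$. This is positive for $t<a_j$, since $\beta\le\beta^-<\beta^+\le\beta+\pi$. The case of side $j$ is symmetric.
\end{proof}

Attach a segment of length $\rho_j-a_j$, a \textbf{tail}, to the filled core at $B_j$. The path metric of the resulting space gives a pseudometric $d_\nu$ on positions. For degenerate $\nu$ we let $d_\nu$ be the tripod metric. The three sides are geodesics, so the triangle inequality shows that $d_\nu$ is at least the tripod metric. The numbers $a_j$ and the masses of the open positions determine the three sides of the core up to congruence. Hence they determine the core and $d_\nu$.

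\begin{lemma}\label{lem:limit}
Let $\nu_k$ be deltoids with a bounded number of atoms, on convergent frames, and suppose $\nu_k\to\nu$ weakly. Then $\nu$ is a deltoid, limits of closed chords are closed, and $d_{\nu_k}\to d_\nu$ uniformly.
\end{lemma}
\begin{proof}
The closing condition passes to the limit, and $a_j(\nu)\le\liminf a_j(\nu_k)$. This gives the first two claims. The functions $d_{\nu_k}$ are uniformly Lipschitz, so it suffices to prove pointwise convergence.

Suppose $\nu$ is nondegenerate. The tails of its plane path point away from the triangle $B_1B_2B_3$, so $d_\nu$ is the path metric of a plane set. The same holds for $\nu_k$ with $k$ large. A limit of shortest paths lies in the limit set, which gives $\liminf d_{\nu_k}\ge d_\nu$. A shortest path in the limit consists of pieces of boundary and segments through the interior. These persist under small perturbations, which gives $\limsup d_{\nu_k}\le d_\nu$.

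Suppose $\nu$ is degenerate, so that the areas of the cores tend to $0$. If a core has area less than $\pi\delta^2$, inflate a disk tangent to one of its concave sides. This shows that each point of a side is within $2\delta$ of another side. Hence every chord has $d_{\nu_k}$-diameter $O(\delta)$, and $d_{\nu_k}$ is within $O(\delta)$ of the tripod metric.
\end{proof}

\subsection{Comparing two deltoids}
\begin{lemma}\label{lem:lower}
In a nondegenerate deltoid, the mass of an open position can be lowered to any smaller nonnegative value while the $a_j$ and the masses of the other open positions are kept fixed. All three corner angles then increase strictly.
\end{lemma}
\begin{proof}
Let $P_k$ be the vertices of the core and $\nu_k$ their masses. Vary the masses with constant sum. Summation by parts shows that the total displacement of the path has derivative $i\sum\dot\nu_kP_k$.

The corners are affinely independent. So the implicit function theorem determines corner angles that keep the path closed. If the mass at $P$ decreases at rate $1$, the corner angles increase at rates equal to the barycentric coordinates of $P$. These are positive by Lemma~\ref{lem:core}(2). The corner angles thus stay away from $0$, and the deformation continues until the mass at $P$ is exhausted.
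\end{proof}

\begin{definition}\label{def:ahead}
Let $\nu,\nu'$ be deltoids on the same frame. A position is \textbf{ahead} if it is open for $\nu'$, and either it is closed for $\nu$ or it is open for $\nu$ with greater mass. It is \textbf{behind} if the same holds with $\nu$ and $\nu'$ exchanged.

A set $X$ of positions is \textbf{admissible} if it contains every position that is ahead, no position that is behind, and all or none of each chord that is closed for both deltoids.
\end{definition}

\begin{proposition}\label{prop:compare}
If $X$ is admissible, then $\nu(X)\ge\nu'(X)$. If equality holds and some position is ahead, then $\nu'$ is nondegenerate and $X$ contains its three corner chords.
\end{proposition}
\begin{proof}
If $\nu'$ is degenerate, no position is ahead. The central chord is then either behind or closed for both, and the inequality follows. If only $\nu$ is degenerate, the central chord is ahead. Then $\nu(X)=\pi$ and both claims follow. So assume both are nondegenerate.

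Cut leg $j$ at $s_j=\min(a_j,a_j')$. Let $A_j,A_j'$ be the masses of leg $j$ at distance at least $s_j$. Call the remaining positions the middle. Let $E^+$ and $E^-$ be the total positive and negative parts of $\nu-\nu'$ on the middle. Let $I$ be the set of $j$ such that either $a_j<a_j'$, or $a_j=a_j'$ and the corner chord lies in $X$. By admissibility,
\begin{equation}\label{eq:Q}
\nu(X)-\nu'(X)\ \ge\ Q:=E^++\sum_{j\in I}(A_j-A_j')=E^-+\sum_{j\notin I}(A_j'-A_j).
\end{equation}
The inequality is strict if $X$ omits the corner chord of $\nu'$ on some leg $j\in I$. So it suffices to show that $Q\ge0$, and that $Q>0$ when $|I|\le2$ and some position is ahead. For $|I|=0$ and $|I|=3$ this is clear.

Let $I=\{1\}$, so that $a_1\le a_1'$, $a_2\geq a_2'$ and $a_3\ge a_3'$. Using Lemma~\ref{lem:lower}, lower both measures to $\min(\nu,\nu')$ on the middle. Denote the new masses of leg $1$ by $\widetilde A_1$ and $\widetilde A_1'$. Then
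\begin{equation}\label{eq:lowered}
\widetilde A_1\le A_1+E^+\qquad\text{and}\qquad \widetilde A_1'\ge A_1'.
\end{equation}
These are strict if $E^+>0$ and $E^->0$, respectively.

In the two new deltoids, let $v_j,v_j'$ be the displacements along the middle of side $j$. Let $w_j,w_j'$ be the gaps at $s_j$. The middles are now congruent, so $|v_j|=|v_j'|$. Also $w_1=w_2'=w_3'=0$. By Lemma~\ref{lem:core}(3),
\[
|v_3+v_1|=|w_2+v_2+w_3|\ \ge\ |v_2|=|v_2'|=|v_3'+w_1'+v_1'|\ \ge\ |v_3'+v_1'|,
\]
and one of the inequalities is strict if some $a_j\ne a_j'$. The angle between $-v_3$ and $v_1$ lies in $(0,\pi)$. It equals $\widetilde A_1$ plus a constant that depends only on the middles. The law of cosines therefore gives $\widetilde A_1\ge\widetilde A_1'$.

Together with \eqref{eq:lowered} this gives $Q\geq0$. The inequality is strict if any position is ahead or behind. The case $|I|=2$ follows by exchanging $\nu$ and $\nu'$ and using the second expression in \eqref{eq:Q}.
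\end{proof}

\section{Rigidity}\label{sec:rigidity}

\subsection{The chord lamination}
Fix a puncture $v_0$ and a loop $A$ at $v_0$ enclosing all the other punctures. Triangulate the inside of $A$ by arcs in $\cS$. This gives a set $\Delta$ of $3N-4$ arcs, including $A$. The \textbf{edges} are the members of $\Delta\cup\{H\}$. The \textbf{faces} are the triangles and the \textbf{crown}, which is the annulus between $A$ and $H$.

A vector $x\in\RR^{\Delta\cup\{H\}}$ assigns legs to every face. A triangle with sides $e,e',e''$ has the leg $(x_e+x_{e'}-x_{e''})/2$ between $e$ and $e'$. We treat the crown as a triangle whose sides are $H$ and the two halves of $A$. Its legs are $(x_A-x_H)/2$, at $v_0$, and two legs of length $x_H/2$. The tips of these last two legs are glued together to form a circle.

If all legs are nonnegative, each face is a frame. Its chords, measured by distance along the legs, join up across the edges to form a measured lamination.

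For a puncture $v$, let $u^v\in\RR^{\Delta\cup\{H\}}$ count the ends of each edge at $v$. Adding $tu^v$ lengthens every leg at $v$ by $t$, which only adds closed leaves around $v$. We discard such leaves. In this way normal coordinates \cite{FLP,PH92} give an identification
\[
\ML=W\times\RR_{\ge0},\qquad W=\RR^\Delta/\langle u^v\rangle\cong\RR^{2N-4},
\]
in which the last coordinate is $x_H$.

\begin{definition}
Let $\Phi:\cC\to\ML$ send $\ell$ to the class of its restriction to $\Delta\cup\{H\}$.
\end{definition}

The map $\Phi$ is continuous and homogeneous. If $\ell=i(\lambda,\cdot)$, then $\Phi(\ell)=\lambda$.

\subsection{Realizations}
Let $x$ have nonnegative legs and $x_H>0$. Let $\Gamma$ be the disjoint union of intervals of lengths $x_e$, $e\in\Delta$, and a circle of length $x_H$. Over each point of $\Gamma$ lie two positions, one on each side of the edge. The positions on the outer side of $H$ are called \textbf{exterior} and are always regarded as open.

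\begin{definition}\label{def:realization}
A \textbf{realization} of $x$ is a continuous map $f:\Gamma\to\CC$ together with a finitely supported measure $\nu\geq0$ on the positions, subject to the following conditions.
\begin{enumerate}
\item On each edge, $f$ is a finite concatenation of unit speed segments and constant pieces. There are no constant pieces on $H$.
\item On each face, $\nu$ is a deltoid. The map $f$ is constant on each closed chord, and it traces the core, up to rotation and translation, on the open positions. These cores have disjoint interiors. The glued tips of the crown carry no mass.
\item Define the \textbf{particles} to be the classes of the equivalence relation on $\Gamma$ generated by closed chords and intervals on which $f$ is constant. Then $\nu(Z)=2\pi\,p(Z)$ for every particle $Z$.
\end{enumerate}
Here $\nu(Z)$ is the mass of the positions over $Z$, and $p(Z)$ is the number of punctures in $Z$. The latter makes sense because the chord at the tip of a leg is always closed, so all ends of edges at a puncture lie in one particle.
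\end{definition}

Notice that $f$ is not constant on any one-sided neighborhood of an open position.

\begin{proposition}\label{prop:realize}
Let $\ell\in\cC$ and let $x$ be its restriction to the edges. There are deltoids $\nu_T$ on the faces with the following properties.
\begin{enumerate}
\item[(a)] If $x_H=0$, all $\nu_T$ are degenerate. If $x_H>0$, they belong to a realization of $x$.
\item[(b)] At every puncture, some leg has $a_j=\rho_j$.
\item[(c)] Let $\gamma\notin\Delta$ be an arc passing through the triangles $T_0,\dots,T_m$ and crossing the edges $e_1,\dots,e_m$ between them. Let $t_0,t_{m+1}$ be its ends. Then
\[
\ell(\gamma)=\min_{t_1\in e_1,\dots,t_m\in e_m}\ \sum_{j=0}^m d_{\nu_{T_j}}(t_j,t_{j+1}).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Generic configurations.}
First let $\ell=\ell_g$, where no three punctures are collinear. Let $f$ parametrize the taut edges by length. Let $\widehat X$ be the metric completion of the universal cover of the punctured plane. It is a CAT(0) space \cite{BH99}, the link of each added point is a line, and taut paths are the projections of its geodesics. The taut edges are limits of disjoint representatives that pass around punctures on small circles.

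Lift a triangle to $\widehat X$. By uniqueness of geodesics, two of its sides agree along a tail from their common vertex and never meet again. After removing the tails we are left with a point or with the boundary of a flat disk. Apart from its three corners, the disk has interior angles at least $\pi$.

For the crown, lift $H$ to a geodesic line and $v_0$ to a point on its inner side. One lifted edge of the convex hull contains this point or separates it from the rest of the line. So the geodesics from this point to the two ends of the line join the line along that edge, which is shorter than $x_H/2$. Cut the resulting triangle off at distance $x_H/2$ from its center in both directions along the line. The two sides at $v_0$ then project to a locally shortest loop, which is the taut representative of $A$. So the description above applies to the crown as well, and its two legs along $H$ satisfy $a_2+a_3\le x_H/2$.

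We now assign signed masses. Traverse the boundary of each face, and of the exterior, with that region on the left. Give each position interior to an edge the angle through which the edge turns right there. Give each vertex of a face the angle between its two sides. Approximation by disjoint representatives shows the following.
\begin{itemize}
\item The two positions over an interior point of an edge have opposite masses.
\item The angles at a puncture are nonnegative and add up to $2\pi$.
\item Each face has total mass $\pi$, by the theorem of turning tangents.
\end{itemize}
Along a tail the masses on each chord cancel. Where the two sides separate, the chord has the corner angle as its total mass. The disk is traversed counterclockwise, since otherwise the total would be $-\pi$. If there is no disk, the central chord has total mass $\pi$.

Move the total mass of each of these chords to one of its positions. We obtain a nonnegative measure $\nu$, supported over punctures, which is a deltoid with at most $3N$ atoms on each face. By the first two items,
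\begin{equation}\label{eq:saturated}
\nu(V)=2\pi\,p(V)\quad\text{whenever $V\subset\Gamma$ contains all or none of each closed chord.}
\end{equation}
The winding numbers of the boundaries of the faces add up to the winding number of $H$, which is at most $1$. So the cores have disjoint interiors.

At each puncture some angle is bounded below in terms of $N$ alone. The chord at the tip of that leg then has mass bounded below, which gives (b).

Each lifted triangle is bounded by geodesics, so it is convex in $\widehat X$. The lifted taut arc $\gamma$ meets the lifted edges $e_1,\dots,e_m$ in order. This gives (c).

\textbf{Limits.}
In general $\ell=\lim\ell_{g_k}$ with $g_k$ generic. After translating and passing to a subsequence, the punctures converge in $\CC$, the maps $f_k$ converge uniformly to some $f$, and the measures $\nu_k$ converge weakly to some $\nu$. By Lemma~\ref{lem:limit}, $\nu$ is a deltoid on each face and (c) holds. The uniform lower bound on the mass at a tip gives (b). If $x_H=0$ the convex hulls shrink to a point, so all the deltoids are degenerate.

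Suppose $x_H>0$. A taut edge has a bounded number of segments joining punctures with different limits. Between these segments it stays near one limit point. This gives Definition~\ref{def:realization}(1). Condition (2) passes to the limit. For its last sentence, note that $a_2+a_3\le x_H/2$ persists, and that $a_2,a_3$ are both zero or both positive.

For condition (3), let $Z$ be a particle and put $z=f(Z)$. Then $Z$ is a union of some of the finitely many components of $f^{-1}(z)$. Choose a neighborhood $U$ of $Z$ so small that $\overline U\setminus Z$ carries no mass and contains no point mapped to a limit of punctures. Let $V_k$ be the set of points of $U$ that $f_k$ maps to punctures. Every limit point of the sets $V_k$ lies in $Z$.

If infinitely many $V_k$ contained only part of a closed chord, then in the limit a closed chord would join $Z$ to a point outside $U$. This is impossible. So \eqref{eq:saturated} gives $\nu_k(U)=\nu_k(V_k)=2\pi p(Z)$ for large $k$, and hence $\nu(Z)=2\pi p(Z)$.
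\end{proof}

\subsection{Uniqueness of realizations}
Fix two realizations $(f,\nu)$ and $(f',\nu')$ of the same $x$. We extend the words ahead and behind to exterior positions, by comparing masses. The difficulty is that the two realizations may have different collisions, so we first study how their particles overlap.

A chord or position is \textbf{doubly closed} if it is closed for both realizations. A \textbf{cell} is a maximal interval of $\Gamma$, possibly a point, on which both $f$ and $f'$ are constant. A \textbf{block} is a class of the equivalence relation generated by cells and doubly closed chords. Every particle of either realization is a union of blocks. Every block is a finite union of cells.

An \textbf{end} of a block $Y$ is a position over $Y$ that is not doubly closed. Ends occur only over cells that are single points. Let $k(Y)$ be the number of ends, and $c(Y)$ the number of doubly closed central chords in $Y$.

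Each cell has two \textbf{extremities}, one in each direction along its edge, even if the cell is a point. An extremity is \textbf{free} if the edge continues beyond it. A free extremity is \textbf{$f$-flat} if $f$ is constant just beyond it, and similarly for $f'$. By maximality of cells, it cannot be both.

\begin{lemma}\label{lem:block}
Let $Z$ be a particle of $(f,\nu)$ over which some position is ahead. Let $Y\subset Z$ be a block with $c(Y)<2p(Y)$. Then $Y$ is a particle of $(f',\nu')$, and one of the following holds.
\begin{enumerate}
\item $Y$ has exactly one end, and that end is ahead.
\item $Y$ has no ends, $c(Y)=2p(Y)-2$, and all its free extremities are $f$-flat.
\end{enumerate}
\end{lemma}
\begin{proof}
In each face, the doubly closed chords of $Y$ form finitely many connected families, which we call nodes. A node containing the central chord meets three sides of cells. Every other node meets two. This is also true in the crown, because $f$ has no constant pieces on $H$.

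Let $G$ be the graph whose vertices are the cells and nodes of $Y$, with an edge for each doubly closed side of a cell. It is connected and embeds in $\Sigma$ away from the punctures. Suppose there are $m$ cells and $q$ noncentral nodes, and write $c,k,p$ for $c(Y),k(Y),p(Y)$. Counting sides of cells gives $2m=2q+3c+k$. So
\[
1-b_1(G)=(m+q+c)-(2q+3c)=(k-c)/2,
\]
that is, $c=2b_1(G)+k-2$. The graph contains a closed walk around each puncture of $Y$, so $b_1(G)\ge p$. The hypothesis $c<2p$ now forces $b_1(G)=p$ and $k\le1$.

The plane graph $G$ thus has $p+1$ boundary walks. Of these, $p$ go around the punctures and pass through the extremities that are not free. All the free extremities lie on the one remaining walk.

Except at an end, two consecutive extremities of this walk lie on a common chord, and the points just beyond them are paired by chords. If one of the two is $f$-flat, those chords are closed for $\nu$, so the other is $f$-flat too. Since $k\le1$, either all free extremities are $f$-flat or none are. The same holds for $f'$.

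Suppose $k=0$. If no extremity were $f$-flat, then $Y$ would be the whole particle $Z$, and no position over it would be ahead. So all are $f$-flat and none is $f'$-flat. Hence $Y$ is a particle of $(f',\nu')$ and (2) holds.

Suppose $k=1$. If the end is closed for $\nu$, then it is open for $\nu'$ and so it is ahead. If it is open for $\nu$, then no extremity is $f$-flat, so $Y=Z$. The end is then the only position over $Z$ that can be ahead, so again it is ahead. In both cases the end is open for $\nu'$. So no extremity is $f'$-flat, and $Y$ is a particle of $(f',\nu')$.
\end{proof}

\begin{theorem}\label{thm:rigidity}
Two realizations of the same $x$ have the same closed chords and the same masses at all open positions.
\end{theorem}
\begin{proof}
By symmetry it suffices to show that no position is ahead. Suppose otherwise. Call a particle of $(f,\nu)$ \textbf{leading} if some position over it is ahead. Let $p$ be the total number of punctures in leading particles. Let $X$ be the set of positions over leading particles that are not behind. Then $X$ is admissible in every face.

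\textbf{Counting mass.}
Definition~\ref{def:realization}(3) gives $\nu(X)\le2\pi p$. Let $Y$ be a block in a leading particle, and let $X_Y$ be the part of $X$ over it. Call $Y$ \textbf{special} if $c(Y)<2p(Y)$.

If $Y$ is special, Lemma~\ref{lem:block} shows that it is a particle of $(f',\nu')$ with no position behind. So $\nu'(X_Y)=2\pi p(Y)$. If $Y$ is not special, its central chords give
\[
\nu'(X_Y)\ge\pi c(Y)\ge2\pi p(Y).
\]
Summing over blocks, $\nu'(X)\ge2\pi p\ge\nu(X)$.

On the other hand, the reverse inequality holds in each face by Proposition~\ref{prop:compare}, and in the exterior by definition. So all these inequalities are equalities. This has three consequences.
\begin{itemize}
\item No exterior position is ahead.
\item If a face has a position that is ahead, then its deltoid for $\nu'$ is nondegenerate and $X$ contains its three corner chords.
\item Over a block that is not special, $X$ has no $\nu'$-mass outside the doubly closed central chords.
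\end{itemize}
Let $K$ be the convex hull of the finitely many points $f'(Y)$ with $Y$ special. Corner chords have positive mass, so we conclude:
\begin{quote}
$(*)$ If a face has a position that is ahead, then its core for $f'$ lies in $K$.
\end{quote}
In particular, $K$ is not empty.

\textbf{An extreme point.}
Let $z=f'(Y)$ be an extreme point of $K$, with $Y$ special.

In case (1) of Lemma~\ref{lem:block}, the end of $Y$ is ahead, so it lies in a face. By Lemma~\ref{lem:core}(2) and $(*)$, the point $z$ is a proper convex combination of distinct points of $K$. This is a contradiction.

In case (2), the central chords account for $2\pi p(Y)-2\pi$ of the mass $\nu'(Y)=2\pi p(Y)$. The remaining $2\pi$ is a sum of corner angles at $z$ of cores for $f'$. Just inside each such corner the positions are open for $\nu'$. They are closed for $\nu$, because the extremities of $Y$ are $f$-flat. So they are ahead, and by $(*)$ all these cores lie in $K$. They have disjoint interiors and total angle $2\pi$ at $z$. Thus $z$ is an interior point of $K$, again a contradiction.
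\end{proof}

\begin{corollary}\label{cor:injective}
The map $\Phi:\cC\to\ML$ is a closed embedding.
\end{corollary}
\begin{proof}
Suppose $\Phi(\ell)=\Phi(\ell')$, so that $x'-x=\sum t_vu^v$. Choose deltoids for $\ell$ and $\ell'$ as in Proposition~\ref{prop:realize}. If $t_v>0$, lengthen all legs at $v$ for $\ell$ by $t_v$, extending $f$ by constant pieces. If $t_v<0$, do the same for $\ell'$ with $-t_v$. This preserves the conditions of Definition~\ref{def:realization}, and the two sets of frames now agree.

By Theorem~\ref{thm:rigidity}, the numbers $a_j$ and the masses of open positions agree. When $x_H=0$ this holds trivially. If some $t_v\ne0$, then one system has $a_j<\rho_j$ on every leg at $v$, while the other satisfies Proposition~\ref{prop:realize}(b) at $v$. So all $t_v$ vanish.

The metrics $d_{\nu_T}$ therefore agree. Proposition~\ref{prop:realize}(c) and \eqref{eq:curves} give $\ell=\ell'$. Finally, a continuous injective homogeneous map on a cone over a compact set is a closed embedding.
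\end{proof}

\section{Measured Laminations and the Compactification}\label{sec:laminations}

In Section~\ref{sec:mixed} we describe the points of $\cC$. In Section~\ref{sec:correspondence} we show that $\Phi$ is onto. In Section~\ref{sec:ball} we pass from $\cC$ to $\overline{M}_n$.

\subsection{Mixed structures}\label{sec:mixed}
\begin{definition}\label{def:mixed}
A \textbf{mixed structure} consists of the following data.
\begin{enumerate}
\item Disjoint subdisks $\Sigma_1,\dots,\Sigma_r$, the \textbf{clusters}, which partition the punctures into nonempty sets.
\item A configuration $g$ of the $r$ points obtained by collapsing the clusters.
\item A lamination $\mu\in\ML_0$ supported in the clusters. It may contain boundary curves of clusters.
\end{enumerate}
Its length function is $\ell_g+i(\mu,\cdot)$. Here $\ell_g$ is defined by \eqref{eq:crofton}, with the leaves of $\lambda_\varphi(g)$ drawn in $\Sigma$ away from the clusters.
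\end{definition}

For $r=N$ this is a configuration. For $r=1$ it is an element of $\ML_0$.

\begin{proposition}\label{prop:mixed}
The cone $\cC$ is the set of length functions of mixed structures.
\end{proposition}
\begin{proof}
We first show that a mixed structure lies in $\cC$. By density we may assume that $\mu=\sum w_jc_j$ is a weighted multicurve. Let $g_k$ be obtained from $g$ by inserting at each point a fixed configuration of its cluster, scaled by $1/k$. Let $\tau_k$ twist $\lfloor w_j/\ell_{g_k}(c_j)\rfloor$ times around each $c_j$.

Split $\lambda_\varphi(g_k)$ into the lines that miss the shrunken clusters and the lines that meet them. The first family is fixed by $\tau_k$, and its contribution to \eqref{eq:crofton} tends to $\ell_g(\gamma)$. The second has measure $O(1/k)$, and each of its lines crosses a fixed $\gamma$ a bounded number of times. Applying \eqref{eq:twist} to the second family gives
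\[
\ell_{g_k}(\tau_k\gamma)\longrightarrow\ell_g(\gamma)+\sum_jw_j\,i(c_j,\gamma).
\]

Conversely, let $\ell=\lim\ell_{g_k}$ as in the proof of Proposition~\ref{prop:realize}. If $\ell(H)=0$, then $\Phi(\ell)\in\ML_0$, and Corollary~\ref{cor:injective} gives $\ell=i(\Phi(\ell),\cdot)$.

Otherwise, take small round disks around the $r\geq2$ limit points of the punctures, and join them by a tree of segments. The circles and segments cross the edges a bounded number of times. So, along a subsequence, their preimages in $\Sigma$ lie in a fixed isotopy class. This defines clusters and a configuration $g$.

By Crofton's formula, the unit speed pieces of $f$ on an edge $e$ have total length $\ell_g(e)$. The constant pieces account for the rest of $\ell(e)$. They are matched with one another by closed chords, and these chords form a measured lamination inside the clusters. Discard its closed leaves around single punctures and call the result $\mu$. Then $\Phi(\ell)=\Phi(\ell_g+i(\mu,\cdot))$. By Corollary~\ref{cor:injective}, $\ell=\ell_g+i(\mu,\cdot)$.
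\end{proof}

\subsection{The correspondence}\label{sec:correspondence}
\begin{theorem}\label{thm:correspondence}
The map $\Phi:\cC\to\ML$ is a homeomorphism.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:injective} it suffices to show that the image is dense. Let $\mathcal F\subset\ML$ be the set of positively weighted systems of disjoint paths from $H$ to $H$ that cut $\Sigma$ into disks with at most one puncture each.

By the cell decomposition of Teichm\"uller space \cite[\S1]{H86}, these systems are parametrized by the product of $\RR_{>0}$ with the Teichm\"uller space of the sphere with $N+1$ punctures. So $\mathcal F$ is connected.

It is also dense. Indeed, the leaves of a lamination that meet $H$ form a weighted system of paths. So a lamination outside $\mathcal F\cup\ML_0$ has intersection number zero with some curve $c$. If $c$ encloses $m$ punctures, the laminations with this property form a polyhedral set of dimension
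\[
\big(2(N-m+1)-3\big)+1+(2m-4)=2N-4.
\]
The three terms count the part outside $c$, the weight of $c$, and the part inside $c$. There are countably many curves, and $\dim\ML=2N-3$.

Next we claim that $\Phi(\ell)\in\mathcal F$ implies $\ell=\ell_g$ for some $g\in\cX$. Since $d_\nu$ is at least the tripod metric, Proposition~\ref{prop:realize}(c) gives $i(\Phi(\ell),a)\le\ell(a)$ for every arc $a$. By \eqref{eq:twist} and \eqref{eq:curves}, the same inequality holds for curves. So $\ell$ is positive on $H$ and on every curve. The boundary of a cluster has length zero, so the mixed structure $\ell$ has $r=N$. This proves the claim.

The map $g\mapsto\Phi(\ell_g)$ is continuous and injective, and $\dim\cX=2N-3$. So its image is open, by invariance of domain. By the claim, $\Phi(\cC)\cap\mathcal F$ is both open and closed in $\mathcal F$.

It is not empty. For a collinear configuration all the $\lambda_\varphi(g)$ are multiples of one element of $\mathcal F$, so $\Phi(\ell_g)\in\mathcal F$ by \eqref{eq:crofton}. Therefore $\mathcal F\subset\Phi(\cC)$.
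\end{proof}

\subsection{The closed ball}\label{sec:ball}
The restriction $R:\cC\to\cC_\cS$ is not injective. Let $\alpha$ be a path from $H$ to $H$ that cuts off a single puncture $v$. Let $c$ be the curve around the other punctures that is disjoint from $\alpha$.

Outside $c$, a piece of an arc that meets $c$ either runs from $c$ to $v$ and crosses $\alpha$ once, or runs from $c$ to $c$ and crosses $\alpha$ twice. Hence
\begin{equation}\label{eq:alpha}
i(\alpha,\gamma)=i(c,\gamma)\quad\text{for every arc $\gamma$ except the loop at $v$ disjoint from $c$.}
\end{equation}
Fix $L>0$ and a lamination $\mu_0$ inside $c$ that does not contain $c$. The laminations
\begin{equation}\label{eq:segment}
d\alpha+(L-d)c+\mu_0\qquad(0\le d\le L)
\end{equation}
are mixed structures with at most two clusters. By \eqref{eq:alpha} they all have the same restriction to $\cS$.

\begin{lemma}\label{lem:fibers}
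Every fiber of $R$ is a point or a segment of the form \eqref{eq:segment}.
\end{lemma}
\begin{proof}
Let $\ell,\ell'$ be mixed structures with $r\ge r'$ clusters that agree on $\cS$. By \eqref{eq:curves} they agree on curves. If $r=1$, they are equal.

When $r\geq2$, every curve of length zero lies in a cluster. So the boundaries of the clusters with more than one puncture are exactly the outermost curves of length zero.

Suppose $r\ge3$, and let $\Sigma'$ be the complement of the clusters of $\ell$. The essential curves of $\Sigma'$ have lengths bounded away from $0$. This is impossible for an element of $\ML_0$ that does not cross $\partial\Sigma'$, so $r'\ge2$. The two structures therefore have the same clusters. A curve of $\Sigma'$ around an arc joining two clusters has twice the length of that arc. So $g=g'$ by Lemma~\ref{lem:determined}. Then $\mu$ and $\mu'$ agree on curves, and $\ell=\ell'$.

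Suppose $r=2$. Then $\Sigma'$ is a pair of pants. Both structures have the form $d\alpha+w_1c_1+w_2c_2+\mu_0$ with $d\ge0$. Here $\alpha$ separates the clusters, $c_j=\partial\Sigma_j$, and $c_j$ is omitted if $\Sigma_j$ has one puncture. The curves inside the clusters determine $\mu_0$.

If one cluster has a single puncture, both structures lie on one segment \eqref{eq:segment}. Otherwise, take an arc from one cluster to the other, and for each cluster an arc that leaves it, passes around the other, and returns. Their intersection numbers with $(\alpha,c_1,c_2)$ are $(1,1,1)$, $(2,2,0)$ and $(2,0,2)$. These vectors are independent, so $\ell=\ell'$.
\end{proof}

\begin{theorem}\label{thm:ball}
The space $\overline{M}_n$ is homeomorphic to a closed ball of dimension $2n-2$. Its boundary sphere is $(\ML_0\setminus\{0\})/\RR_{>0}$, which is the closure of the set of hom functionals. The mass map is a homeomorphism onto a dense open subset of the interior.
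\end{theorem}
\begin{proof}
Identify $\cC$ with $\ML=W\times\RR_{\geq0}$ by Theorem~\ref{thm:correspondence}.

\textbf{Straightening the fibers.}
Let $\alpha_0$ be the path cutting off $v_0$ whose curve $c$ is disjoint from $A$. Let $\varepsilon_A\in W$ be the class of the basis vector of $A$. All edges in $\Delta$ other than $A$ lie in $\cS$. So by \eqref{eq:alpha}, the $W$-coordinate is constant along each segment \eqref{eq:segment} with $\alpha\neq\alpha_0$. For $\alpha=\alpha_0$ it is a constant plus $2d\,\varepsilon_A$.

Let $d_0(\lambda)$ be the weight of $\alpha_0$ in $\lambda$. Let $\rho$ be the leg of the crown at $v_0$, and $\kappa$ the shortest of the other legs at $v_0$. The leaves isotopic to $\alpha_0$ are those at distance between $\rho$ and $\kappa$ from $v_0$. Hence
\[
d_0=\max(0,\kappa-\rho)\le x_H/2 .
\]
Increasing $x_A$ by $2t$ increases $\rho$ by $t$ and $\kappa$ by at most $t$. So $d_0$ is continuous, and it is bounded and nonincreasing along each line parallel to $\varepsilon_A$. Therefore
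\[
(y,x_H)\longmapsto(y-2d_0\,\varepsilon_A,\ x_H)
\]
is a homogeneous homeomorphism of $W\times\RR_{\ge0}$. We have $d_0=0$ on the segments with $\alpha\ne\alpha_0$. So, in the new coordinates, every fiber of $R$ is a point or a segment $\{y\}\times[0,P(y)]$. Put $P(y)=0$ if there is no such segment.

\textbf{Collapsing the fibers.}
Put $\|\ell\|=\sum_{a\in\cS}\epsilon_a|\ell(a)|$, where $\epsilon_a>0$ and $\sum\epsilon_aC_a<\infty$. Define
\[
h(y,s)=\Big(\int_0^s\|R(y,t)-R(y,0)\|\,dt\Big)^{1/2}.
\]
This function is continuous and homogeneous of degree $1$. For fixed $y$ it vanishes on $[0,P(y)]$ and then increases strictly. It is unbounded because $R$ is proper.

So $(y,s)\mapsto(y,h(y,s))$ maps onto $W\times\RR_{\ge0}$ and has the same fibers as $R$. It induces a homogeneous continuous bijection $\cC_\cS\to W\times\RR_{\ge0}$. Both are cones over compact sets, so this is a homeomorphism. Thus $\overline{M}_n$ is a closed hemisphere of dimension $\dim W=2n-2$, and its boundary is the image of $\ML_0\setminus\{0\}$.

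\textbf{Conclusion.}
The mapping class group acts minimally on the sphere of projective measured laminations \cite{FLP}. So the curves $c_a$, $a\in\cS$, are dense in the boundary. By Theorem~\ref{thm:KS} they are the hom functionals.

The mass map is continuous and injective by Proposition~\ref{prop:mass} and Lemma~\ref{lem:determined}. Its image avoids the boundary by Lemma~\ref{lem:fibers}. Its domain is a manifold of dimension $2n-2$, so it is an open embedding by invariance of domain. The image is dense by definition.
\end{proof}

\begin{corollary}\label{cor:interior}
A nonzero mixed structure gives an interior point of $\overline{M}_n$ if and only if either $r\ge3$, or $r=2$ and both clusters have at least two punctures. For $n=2$ the interior is $M_2$. For $n\ge3$ it is strictly larger than $M_n$, and the hom functionals are not dense in $\overline{M}_n\setminus M_n$.
\end{corollary}
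\begin{proof}
By Theorem~\ref{thm:ball} and Lemma~\ref{lem:fibers}, the mixed structures that give boundary points are those in $\ML_0$ and those on the segments \eqref{eq:segment}. The map $R$ is injective on the others, and $M_n$ corresponds to $r=N$. Interior points with $r<N$ exist exactly when $N\ge4$.
\end{proof}

\subsubsection{An example for $\mathbb{A}_3$}
Take the standard heart with $Z(S_2)=i$ and $Z(S_1)=Z(S_3)=\epsilon i$, and let $\epsilon\to0$. The masses converge to $i(\alpha,\cdot)$, where $\alpha$ separates $z_0,z_1$ from $z_2,z_3$.

One can see directly that this is not a limit of hom functionals. Such a limit lies in $\ML_0$. If it vanishes on $S_1$ and $S_3$, it has the form $w_1c_1+w_2c_2$. On the three arcs in the proof of Lemma~\ref{lem:fibers} it then takes the values $w_1+w_2$, $2w_1$, $2w_2$. But $\alpha$ takes the values $1,2,2$.

\section*{Future Work}
Our proof uses the plane model of $\cD_n$ and applies only to type $\mathbb{A}$. Is the compactification also a ball in types $\mathbb{D}$ and $\mathbb{E}$? For the $q$-deformed masses of \cite{BBL23}, do the stability conditions fill the interior when $q\ne1$?

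The homeomorphism $\Phi$ depends on $\Delta$. It would be useful to know how it changes under a flip, since this would describe the action of the braid group on the whole ball in coordinates.

\end{document}
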